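\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\DeclareRobustCommand{\Sone}{\genfrac[]{0pt}{}}
\DeclareRobustCommand{\Stwo}{\genfrac\{\}{0pt}{}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\title{A Short Count of Parabolic Double Cosets in Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Browning determined the asymptotic growth of $p_n$, the number of parabolic double cosets in $S_n$, confirming a conjecture of Billey, Konvalinka, Petersen, Slofstra, and Tenner.
We give a short, self-contained proof of his theorem.
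A direct count produces a generating function for $p_n$, and a single termwise limit produces the asymptotics.
The generating function also yields Browning's exact formula and the second-order estimate that he conjectured.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $S=\{s_1,\ldots,s_{n-1}\}$ be the set of adjacent transpositions in $S_n$, and write $W_I$ for the subgroup generated by $I\subseteq S$.
The sets $W_IwW_J$, with $I,J\subseteq S$ and $w\in S_n$, are the parabolic double cosets of $S_n$.
Different choices of $I$ and $J$ can produce the same set, and $p_n$ denotes the number of distinct sets that occur \cite[A260700]{oeis}.
We put $p_0=1$.

Billey, Konvalinka, Petersen, Slofstra, and Tenner \cite{billey} counted these cosets according to their minimal elements, and predicted the growth of $p_n$.
Browning \cite{browning} proved their prediction.
He identifies the cosets with certain contingency tables, passes by a Stirling transform to pairs of weak orders, and counts those pairs by inclusion-exclusion.
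This gives a fivefold sum for $p_n$.
Estimating the sum takes asymptotics for a family of generalized Fubini numbers, a combinatorial interpretation of an inner alternating sum, bounds on Stirling numbers, and two rounds of dominated convergence.
We know of no other proof.

We replace these steps by the following identity.
\begin{theorem}
\label{thm:gf}
Let $u=x^2/(1-x)$. Then
\begin{equation}
\label{eq:gf}
\sum_{n\geq0}p_nx^n=\sum_{k,l\geq0}\frac{(1-x)^{-kl}}{(2+lu)^{k+1}(2+ku)^{l+1}}
\end{equation}
as formal power series in $x$, the sum over $k$ and $l$ converging absolutely in each coefficient.
\end{theorem}
From it we deduce the conjecture of Billey et al., with Browning's constant.
\begin{conjecture}[{\cite[Conjecture 1.4]{billey}}]
\label{conj:main}
The sequence $p_n(\log2)^{2n}/n!$ tends to a positive constant.
\end{conjecture}
\begin{theorem}[Browning \cite{browning}]
\label{thm:main}
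Conjecture \ref{conj:main} is true. More precisely,
\[\frac{p_n}{n!}\sim\frac{K}{(\log2)^{2n}},\qquad\text{where}\qquad K=\frac{e^{-(\log2)^2/2}}{4(\log2)^2}.\]
\end{theorem}
Two ideas make the proof short.
The first is to allow zero rows and columns in a table, compensating with geometric weights.
The tables arising in the inclusion-exclusion are then built from independent choices, and (\ref{eq:gf}) can be read off.
The second is to factor $e^{klx}$ out of the summand.
Only one monomial in the logarithm of the remaining factor affects the limit.
It is $-klx^2/2$, and it accounts for the factor $e^{-(\log2)^2/2}$.

Several ingredients are borrowed, and we reprove each of them.
The correspondence between double cosets and tables is classical \cite{diaconis,petersen}, and the existence of a largest presentation is \cite[Proposition 3.7]{billey}.
The description of maximal tables, and inclusion-exclusion organized by disjoint chains, are due to Browning \cite[Section 3]{browning}; we apply the latter directly to tables.
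The geometric weights come from Cameron, Prellberg, and Stark \cite{cps1,cps2}.
They use them to show that $\sum_{k,l}2^{-k-l-2}\binom{kl}{n}$ counts the zero-one matrices with $n$ ones and no zero row or column, an identity also found in \cite{maia}, and they obtain the same asymptotic formula for that count.
Termwise limits of factorial ratios like the one in section 4.2 appear in both \cite{cps1} and \cite{browning}.
What is new here is the identity (\ref{eq:gf}) and the route through it.

Sections 2--4 contain the whole proof of Theorem \ref{thm:main}.
Section 5 gives two further consequences of (\ref{eq:gf}).

\section{Background}
\begin{definition}
A \textit{table} is a matrix of nonnegative integers with no zero row and no zero column.
Its \textit{sum} is the sum of its entries.
The empty matrix is the only table with sum $0$.
\end{definition}
Fix $I,J\subseteq S$.
The orbits of $W_I$ on $\{1,\ldots,n\}$ are consecutive intervals $A_1,A_2,\ldots$, and $W_I$ consists of all permutations that preserve each of them.
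Let $B_1,B_2,\ldots$ be the corresponding intervals for $J$.
The \textit{table of} $w\in S_n$ has entries $T_{ij}=|A_i\cap w(B_j)|$.
\begin{lemma}
\label{lem:triples}
Two permutations have the same table exactly when they lie in the same double coset $W_IwW_J$.
This gives a bijection between triples $(C,I,J)$ with $C\in W_I\backslash S_n/W_J$ and tables with sum $n$.
\end{lemma}
\begin{proof}
The table is clearly constant on $W_IwW_J$.
If $w$ and $w'$ have the same table, some $\sigma\in W_I$ carries $A_i\cap w(B_j)$ onto $A_i\cap w'(B_j)$ for all $i,j$.
Then $\sigma w(B_j)=w'(B_j)$ for all $j$, so $w'\in\sigma wW_J$.
Finally, the row and column sums of any table $T$ with sum $n$ determine $I$ and $J$.
A permutation with table $T$ is obtained by cutting the $A_i$ and the $B_j$ into pieces of sizes $T_{ij}$ and matching corresponding pieces.
\end{proof}

\section{Computation of \texorpdfstring{$p_n$}{pn}}
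\subsection{Maximal Tables}
\begin{definition}
Two adjacent rows of a table form a \textit{bond} if their nonzero entries all lie in one column.
Two adjacent columns form a bond if their nonzero entries all lie in one row.
A table without bonds is \textit{maximal}.
\end{definition}
\begin{proposition}
\label{prop:maximal}
There are exactly $p_n$ maximal tables with sum $n$.
\end{proposition}
\begin{proof}
For a parabolic double coset $C=W_IwW_J$, let $I_C=\{s\in S:sC=C\}$ and $J_C=\{s\in S:Cs=C\}$.
Then $I\subseteq I_C$ and $J\subseteq J_C$, so $C\subseteq W_{I_C}wW_{J_C}\subseteq C$.
Hence $(C,I_C,J_C)$ is one of the triples in Lemma \ref{lem:triples}.
It suffices to show that the table $T$ of $(C,I,J)$ is maximal exactly when $I=I_C$ and $J=J_C$.

Each $s_m\in S\setminus I$ exchanges the last element $m$ of some $A_i$ with the first element $m+1$ of $A_{i+1}$.
Given $w\in C$, define $j$ and $j'$ by $m\in w(B_j)$ and $m+1\in w(B_{j'})$.
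The permutations $w$ and $s_mw$ have the same table if and only if $j=j'$.
Since $W_I$ permutes $A_i$ and $A_{i+1}$ arbitrarily, the pairs $(j,j')$ that occur for $w\in C$ are precisely those with $T_{ij}>0$ and $T_{i+1,j'}>0$.
So $s_mC=C$ if and only if rows $i$ and $i+1$ form a bond.
The map $w\mapsto w^{-1}$ transposes tables and gives the same statement for columns.
\end{proof}

\subsection{Inclusion-Exclusion}
\begin{definition}
A \textit{marked table} is a table together with a chosen subset of its bonds.
Its \textit{weight} is $(-1)^ex^n$, where $e$ is the number of chosen bonds and $n$ is the sum.
A \textit{row chain} is a maximal run of two or more rows joined by chosen bonds, and a row in no chain is \textit{free}.
The \textit{height} is the number of free rows plus the number of row chains.
Column chains, free columns, and \textit{width} are defined in the same way.
\end{definition}
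\begin{example}
The table
\[\begin{pmatrix}0&2&0&0\\0&1&0&0\\1&3&1&4\end{pmatrix}\]
has two bonds, formed by its first two rows and by its last two columns.
Choosing both gives a marked table of weight $x^{12}$, height $2$, and width $3$.
\end{example}
The signs cancel for any table that has a bond.
By Proposition \ref{prop:maximal}, the total weight of all marked tables is therefore $\sum_np_nx^n$.

The nonzero entries of a row chain form a \textit{strip} of $r\geq2$ positive integers in a single column.
This column is free, because an entry of the strip is the only nonzero entry in its row, whereas a nonzero entry of a column chain never is.
The strip accounts for $r-1$ chosen bonds, so the possible strips have total weight
\begin{equation}
\label{eq:strip}
\sum_{r\geq2}(-1)^{r-1}\left(\frac{x}{1-x}\right)^r=-\frac{x^2}{1-x}=-u.
\end{equation}
The same statements hold with rows and columns exchanged.

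\subsection{The Generating Function}
\begin{proof}[Proof of Theorem \ref{thm:gf}]
\textit{Pad} a marked table by inserting any number of zero rows and zero columns, anywhere except inside a chain.
Count the new rows and columns as free, and multiply the weight of a padded table of height $m$ and width $m'$ by $2^{-m-1}2^{-m'-1}$.
There are $\binom{m}{t}$ ways to pad from height $t$ to height $m$, and
\begin{equation}
\label{eq:geometric}
\sum_{m\geq0}\binom{m}{t}2^{-m-1}=1.
\end{equation}
The same holds for widths, so the padded tables also have total weight $\sum_np_nx^n$.
Each coefficient of this total converges absolutely, since only finitely many marked tables have a given sum.

A padded table with $k$ free rows, $l$ free columns, $\alpha$ row chains, and $\beta$ column chains is specified by the following choices, all its other entries being zero:
\begin{enumerate}
\item the positions of the chains among the free rows and columns, in $\binom{k+\alpha}{\alpha}\binom{l+\beta}{\beta}$ ways;
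\item a nonnegative integer wherever a free row meets a free column, with total weight $(1-x)^{-kl}$;
\item a free column and a strip for each row chain, with total weight $(-lu)^\alpha$ by (\ref{eq:strip});
\item a free row and a strip for each column chain, with total weight $(-ku)^\beta$.
\end{enumerate}
These choices are unconstrained, because deleting the zero rows and columns from the result always leaves a marked table.
Hence
\begin{equation}
\label{eq:expanded}
\sum_{n\geq0}p_nx^n=\sum_{k,l\geq0}(1-x)^{-kl}\sum_{\alpha\geq0}\binom{k+\alpha}{\alpha}\frac{(-lu)^\alpha}{2^{k+\alpha+1}}\sum_{\beta\geq0}\binom{l+\beta}{\beta}\frac{(-ku)^\beta}{2^{l+\beta+1}}.
\end{equation}
By the binomial series, the inner sums equal $(2+lu)^{-k-1}$ and $(2+ku)^{-l-1}$.
\end{proof}

\section{Asymptotics}
From now on, $\rho=\log2=0.693\ldots$.
\subsection{Expanding the Summand}
The summand in (\ref{eq:gf}) equals $2^{-k-l-2}e^{klx}e^H$, where
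\begin{equation}
\label{eq:H}
H=kl\sum_{r\geq2}\frac{x^r}{r}+\sum_{r\geq1}\frac{(-u/2)^r}{r}\Big((k+1)l^r+(l+1)k^r\Big).
\end{equation}
Regard $k$ and $l$ as variables and write $e^H=\sum g_{j,a,b}\,x^jk^al^b$.
Call $j-a-b$ the \textit{deficit} of the monomial $x^jk^al^b$.
\begin{lemma}
\label{lem:deficit}
Every monomial of $e^H$ has nonnegative deficit, and the terms of deficit zero add up to $e^{-klx^2/2}$.
Moreover, $\sum_{j,a,b}|g_{j,a,b}|\,(0.7)^j<\infty$.
\end{lemma}
\begin{proof}
In the first sum of (\ref{eq:H}) we have $a+b=2\leq j$.
In the second we have $a+b\leq r+1\leq2r\leq j$.
So no monomial of $H$ has negative deficit, and the only one of deficit zero is $klx^2$, whose coefficient is $\frac12-\frac12-\frac12=-\frac12$.
Deficits add under multiplication, which proves the first assertion.

For the second, replace $-u/2$ by $u/2$ in (\ref{eq:H}) and set $k=l=1$ and $x=0.7$.
Both series converge, as $x<1$ and $u/2=49/60<1$.
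The exponential of their total bounds the sum in question.
\end{proof}

\subsection{Asymptotics of \texorpdfstring{$p_n$}{pn}}
Let $f_m=\sum_{k\geq0}k^m2^{-k-1}$.
These are the Fubini numbers, with exponential generating function $\sum_ke^{kz}2^{-k-1}=1/(2-e^z)$.
The only pole of this function in $|z|\leq1$ is a simple pole at $\rho$ with residue $-1/2$.
Subtracting the polar part gives the standard estimate (see \cite[Section 5.2]{wilf})
\begin{equation}
\label{eq:fubini}
f_m=\frac{m!}{2\rho^{m+1}}\,\phi_m,\qquad\phi_m=1+O(\rho^m).
\end{equation}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The coefficient of $x^n$ in $e^{klx}e^H$ is the finite sum $\sum_{j\leq n}\sum_{a,b}g_{j,a,b}\,k^{n-j+a}l^{n-j+b}/(n-j)!$.
Multiplying by $2^{-k-l-2}$ and summing over $k$ and $l$, we get
\[p_n=\sum_{j\leq n}\sum_{a,b}g_{j,a,b}\,\frac{f_{n-j+a}\,f_{n-j+b}}{(n-j)!}.\]
Write $d=j-a-b\geq0$ for the deficit. By (\ref{eq:fubini}),
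\begin{equation}
\label{eq:normalized}
\frac{4\rho^{2n+2}p_n}{n!}=\sum_{j\leq n}\sum_{a,b}g_{j,a,b}\,\rho^{j+d}\,\phi_{n-j+a}\,\phi_{n-j+b}\,R,
\end{equation}
where
\begin{equation}
\label{eq:ratio}
R=\frac{(n-j+a)!\,(n-j+b)!}{(n-j)!\,n!}=\frac{1}{n(n-1)\cdots(n-d+1)}\prod_{i=1}^a\frac{n-j+i}{n-j+b+i}.
\end{equation}
Thus $0\leq R\leq1$.
For fixed $j,a,b$, the ratio $R$ tends to $1$ if $d=0$ and to $0$ if $d>0$.
The $\phi_m$ are bounded, so each term of (\ref{eq:normalized}) is at most an absolute constant times $|g_{j,a,b}|\rho^j$ in absolute value.
This is summable by Lemma \ref{lem:deficit}, and we may pass to the limit term by term.
Only the terms of deficit zero remain, and Lemma \ref{lem:deficit} gives
\[\frac{4\rho^{2n+2}p_n}{n!}\longrightarrow\sum_{a+b=j}g_{j,a,b}\,\rho^j=e^{-\rho^2/2}.\qedhere\]
\end{proof}

\section{Further Results}
\subsection{Browning's Formula and Algorithm}
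The exact formula of \cite{browning} is the result of expanding (\ref{eq:expanded}) in a different variable.
Brackets and braces denote the unsigned Stirling numbers of the first and second kind, and $\binom{-1}{0}=1$.
\begin{corollary}[Browning \cite{browning}]
We have $p_n=\frac{1}{n!}\sum_{m=0}^n\Sone{n}{m}q_m$, where
\[q_m=\sum_{c=0}^{\lfloor m/2\rfloor}\sum_{t=2c}^m\binom{m}{t}h_{t,c}\sum_{\alpha+\beta=c}\frac{f_{m-t+c,\alpha}\,f_{m-t+c,\beta}}{\alpha!\,\beta!},\]
\[h_{t,c}=\sum_{i=c}^{t-c}(-1)^i(c+i)!\Stwo{t}{c+i}\binom{i-1}{i-c},\qquad f_{v,\alpha}=\sum_{i=\alpha}^vi!\Stwo{v-\alpha}{i-\alpha}.\]
\end{corollary}
\begin{proof}
Put $x=1-e^{-z}$, so that $z^m/m!=\sum_n\Sone{n}{m}x^n/n!$.
We must show that $q_m$ is the coefficient of $z^m/m!$ in (\ref{eq:expanded}).
With $y=e^z-1$ we have $u=y^2/(1+y)$, so $(-u)^c=\sum_{i\geq c}(-1)^i\binom{i-1}{i-c}y^{c+i}=\sum_th_{t,c}z^t/t!$.
Next, combining $k^v=\sum_rr!\Stwo{v}{r}\binom{k}{r}$ with $\binom{k+\alpha}{\alpha}\binom{k}{r}=\binom{r+\alpha}{\alpha}\binom{k+\alpha}{r+\alpha}$ and (\ref{eq:geometric}) gives
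\[\sum_{k\geq0}\binom{k+\alpha}{\alpha}\frac{k^v}{2^{k+\alpha+1}}=\frac{f_{v+\alpha,\alpha}}{\alpha!}.\]
In a term of (\ref{eq:expanded}) with $\alpha+\beta=c$, take $z^t$ from $(-u)^c$ and $z^{m-t}$ from $(1-x)^{-kl}=e^{klz}$.
The powers of $k$ and $l$ are then $k^{m-t+\beta}$ and $l^{m-t+\alpha}$, and summing over $k$ and $l$ gives $q_m$.
\end{proof}
Tabulating the $f_{v,\alpha}$, the $h_{t,c}$, and the sums over $\alpha+\beta=c$ in advance gives Browning's algorithm, which finds $p_1,\ldots,p_N$ in $O(N^3)$ arithmetic operations.

\subsection{Higher Order Asymptotics}
On numerical evidence, Browning conjectured that $p_n\rho^{2n}/n!=K-c/n+O(n^{-2})$ for some $c>0$ \cite[Section 5.1]{browning}.
This follows by keeping the terms of deficit one.
\begin{theorem}
We have
\[\frac{p_n\rho^{2n}}{n!}=K-\frac{c}{n}+O\left(\frac{1}{n^2}\right),\qquad c=K\left(-\frac{\rho^2}{2}+\rho^3+\frac{11\rho^4}{12}-\frac{\rho^5}{4}\right)\approx0.1082.\]
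\end{theorem}
\begin{proof}
Set $E=\phi_{n-j+a}\phi_{n-j+b}R$ for $j\leq n$, and $E=0$ for $j>n$.
Uniformly in $j,a,b$, we claim that
\[E=O\left(\frac{(j+1)^4}{n^2}\right)+\begin{cases}1-ab/n&\text{if }d=0,\\1/n&\text{if }d=1,\\0&\text{if }d\geq2.\end{cases}\]
If $j>n/2$, then the error term absorbs both $E$ and the main term.
If $j\leq n/2$, then both factors $\phi$ are $1+O(\rho^{n/2})$.
The product over $i$ in (\ref{eq:ratio}) is $\prod_i(1-\varepsilon_i)$ with $0\leq\varepsilon_i\leq\min(1,2j/n)$ and $\varepsilon_i=b/n+O(j^2/n^2)$, so it equals $1-ab/n+O(j^4/n^2)$.
This proves the claim.

Since $\rho<0.7$, Lemma \ref{lem:deficit} shows that the errors contribute $O(n^{-2})$ to (\ref{eq:normalized}).
The main terms of deficit zero contribute
\[\sum_{a\geq0}\frac{(-\rho^2/2)^a}{a!}\left(1-\frac{a^2}{n}\right)=e^{-\rho^2/2}\left(1+\frac1n\left(\frac{\rho^2}{2}-\frac{\rho^4}{4}\right)\right).\]
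By (\ref{eq:H}), the terms of deficit one in $e^H$ add up to
\[e^{-klx^2/2}\left(-\frac{(k+l)x^2}{2}-\frac{2klx^3}{3}+\frac{kl(k+l)x^4}{8}\right),\]
so they contribute $e^{-\rho^2/2}(-\rho^3-2\rho^4/3+\rho^5/4)/n$.
Add the two contributions and divide by $4\rho^2$.
\end{proof}
The value $\log c\approx-2.22$ is close to the estimate $-2.23$ that Browning read off from his data.

\end{document}
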